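\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill$\square$\medskip}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}%
{-3.5ex plus -1ex minus -.2ex}{2.3ex plus .2ex}{\normalfont\Large}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3.0ex plus -1ex minus -.2ex}{-1.5ex plus .2ex}{\normalfont\normalsize\bf}}
\makeatother

\def\Kset{{\mathbb K}}
\def\Qset{{\mathbb Q}}
\def\Rset{{\mathbb R}}
\def\Zset{{\mathbb Z}}
\def\Iscr{{\cal I}}
\def\Kscr{{\cal K}}
\def\Lscr{{\cal L}}
\def\Mscr{{\cal M}}
\def\Rscr{{\cal R}}
\def\Tscr{{\cal T}}
\def\Path{{\rm Path}}
\def\Id{{\rm Id}}
\def\diag{{\rm diag}}
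\def\Xr{X^{\rm r}}
\def\Xc{X^{\rm c}}
\def\Yr{Y^{\rm r}}
\def\Yc{Y^{\rm c}}
\def\eps{\epsilon}

\begin{document}

\baselineskip=15pt
\parskip=3pt

\title{A short proof of the criterion for universal quadratic identities on
quantum minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Danilov and Karzanov proved that a homogeneous quadratic identity on minors of
quantum matrices holds universally exactly when its two sides are
\emph{$q$-balanced}, which is a condition on planar matchings. We give a short
self-contained proof. Products of two minors and weighted sums of matchings
obey the same linear relations, which come from the Laplace expansion, and a
dimension count at $q=1$ shows that neither obeys any others. This yields
sufficiency and necessity together. The assertions on path matrices of planar
graphs follow by factoring a path matrix vertex by vertex.
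\medskip

\emph{MSC-class}: 16T20, 15A15, 05E99
\end{abstract}


\section{Introduction} \label{sec:intr}

Much of the theory of determinants survives when the entries of a matrix
commute only ``up to a parameter''. Let $\Kset$ be a field and let
$q\in\Kset^\ast$. An $m\times n$ matrix $X=(x_{ij})$ over a $\Kset$-algebra is
a \emph{$q$-matrix} if, for $i<i'$ and $j<j'$, it obeys Manin's
relations~\cite{man}
\begin{equation} \label{eq:manin}
\begin{gathered}
x_{ij}x_{ij'}=qx_{ij'}x_{ij},\qquad x_{ij}x_{i'j}=qx_{i'j}x_{ij},\qquad
x_{ij'}x_{i'j}=x_{i'j}x_{ij'},\\
x_{ij}x_{i'j'}-x_{i'j'}x_{ij}=(q-q^{-1})x_{ij'}x_{i'j}.
\end{gathered}
\end{equation}
These generators and relations define the \emph{algebra of quantum matrices}
$\Rscr$. The $q$-minors $[I|J]$ of a $q$-matrix satisfy many identities of the
form
\begin{equation} \label{eq:intro}
\sum\nolimits_{\Iscr} q^{\alpha(I|J,I'|J')}[I|J][I'|J']
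=\sum\nolimits_{\Kscr} q^{\beta(I|J,I'|J')}[I|J][I'|J'],
\end{equation}
where $\Iscr,\Kscr$ are families of quadruples of index sets and $\alpha,\beta$
take integer values. The quantum Pl\"ucker and Dodgson relations are examples.
They are \emph{homogeneous}: all terms use the same rows and the same columns,
counted with multiplicities.

For commuting entries, homogeneous identities are governed by planar matchings;
see Rhoades and Skandera~\cite{RS} and, over semirings, Danilov, Karzanov and
Koshevoy~\cite{DKK}. The quantum case was settled by Danilov and
Karzanov~\cite{DK}. Every term of~\eqref{eq:intro} has a set of \emph{feasible
matchings}, and the two sides are called \emph{$q$-balanced} if their matchings
can be paired off in a way compatible with $\alpha$ and $\beta$. The main
theorem of~\cite{DK} states that a $q$-balanced identity holds for all
$q$-matrices, including the path matrices of the so-called SE-graphs, and that
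any other identity fails for some SE-graph when $\Kset$ has characteristic zero
and $q$ is transcendental.

The proof in~\cite{DK}, the only earlier one known to us, expands minors of
path matrices as sums over systems of disjoint paths and exchanges pieces
between two such systems. Its hard step is to find how an exchange affects the
noncommutative weights (Theorem~4.4 and the two appendices there; see
also~\cite{DK2}). For necessity, a special graph is built for each matching by
adapting a construction of~\cite{DKK}. The results are then transferred to
$\Rscr$ by an embedding theorem of Cauchon~\cite{cauch} and
Casteels~\cite{cast2}.

Here we prove the same theorem (Theorem~\ref{tm:main}) without systems of
paths, exchanges or special graphs. Two ideas are involved. The first is to
start from the \emph{Laplace expansion}. Summing the triple products
$[I-i|J]\,x_{ij}\,[I'|J'-j]$ in two ways gives a linear relation among products
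of two minors. For ordinary minors, Swan~\cite{swan} derived all linear
relations among products of complementary minors from a generalized Laplace
expansion, by means of straightening.

The second idea is to \emph{count dimensions}. A homogeneity class consists of
$\binom{2k}{k}$ products, for some $k$, and we have $\binom{2k}{k+1}$ relations
among them. The same relations hold for weighted sums of feasible matchings,
and the number of planar matchings is exactly $\binom{2k}{k}-\binom{2k}{k+1}$.
So it remains to bound three ranks from below, and this can be done at $q=1$.
The count is modeled on the description of $U_q(\mathfrak{sl}_2)$-invariants by
planar matchings~\cite{FK} and on quantum skew Howe duality~\cite{CKM}, where
moving one index between two exterior powers is the action of a Chevalley
generator. No result of these works is used. Apart from linear algebra, we take
for granted only the enumeration of planar matchings by Catalan numbers.

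Section~\ref{sec:prelim} recalls, with proofs, standard facts on $q$-matrices,
and defines SE-graphs. Section~\ref{sec:path} gives short proofs of two known
properties of path matrices; a reader who is interested only in $\Rscr$ and
accepts its usual monomial basis may skip it. Section~\ref{sec:laplace} derives
the relations, and Section~\ref{sec:main} proves the theorem.
Section~\ref{sec:concl} records two by-products.


\section{Preliminaries} \label{sec:prelim}

We write $[n]$ for $\{1,\ldots,n\}$. In Sections~\ref{sec:prelim}
and~\ref{sec:path} the scalars form an arbitrary commutative ring $A$, and $q$
is an invertible element of $A$. The $A$-algebra defined by~\eqref{eq:manin} is
denoted by $\Rscr_A$. The two lemmas below and their proofs are classical;
cf.~\cite{man,PW,RTF}.

\subsection{Operations on $q$-matrices.}
Clearly, submatrices and the transpose of a $q$-matrix are $q$-matrices. We
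need two more operations.

\begin{lemma} \label{lm:oper}
{\rm(i)} If $X$ is a $q$-matrix, then so is the block matrix
$\diag(\Id,X,\Id)$, for identity blocks of any sizes.

{\rm(ii)} If $X,X'$ are $q$-matrices of compatible sizes and the entries of $X$
commute with those of $X'$, then $XX'$ is a $q$-matrix.
\end{lemma}

\begin{proof}
(i) Two nonzero entries in one row or column both lie in $X$. In a $2\times2$
submatrix not contained in $X$, one antidiagonal entry is $0$ and one diagonal
entry is $0$ or $1$. This gives~\eqref{eq:manin}.

(ii) Let $X\otimes X$ have the entry $x_{ij}x_{i'j'}$ in position $(ii',jj')$,
for all $i,i',j,j'$. Let $Q_n$ be the $n^2\times n^2$ matrix with $q$ in
positions $(jj,jj)$, with $1$ in positions $(jj',j'j)$ for $j\ne j'$, with
$q-q^{-1}$ in positions $(jj',jj')$ for $j<j'$, and with zeros elsewhere. If
$\chi$ denotes the truth value, the equation $Q_m(X\otimes X)=(X\otimes X)Q_n$
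reads
$$
q^{\chi(i=i')}x_{i'j}x_{ij'}-q^{\chi(j=j')}x_{ij'}x_{i'j}
=(q-q^{-1})\bigl(\chi(j<j')-\chi(i<i')\bigr)x_{ij}x_{i'j'},
$$
which is a restatement of~\eqref{eq:manin}. This equation passes to $XX'$,
since $(XX')\otimes(XX')=(X\otimes X)(X'\otimes X')$.
\end{proof}

\subsection{$q$-minors.}
For $I=\{i_1<\cdots<i_p\}\subseteq[m]$ and $J=\{j_1<\cdots<j_p\}\subseteq[n]$,
the \emph{$q$-minor} of $X$ is
$$
[I|J]:=\sum\nolimits_{\sigma}(-q)^{\ell(\sigma)}
x_{i_1j_{\sigma(1)}}\cdots x_{i_pj_{\sigma(p)}},
$$
where $\sigma$ runs over the permutations of $[p]$ and $\ell(\sigma)$ counts
inversions; $[\emptyset|\emptyset]=1$. Let $\nu(I,i)$ be the number of elements
of $I$ less than $i$. We write $I+i$ and $I-i$ for adding and deleting an
element. \emph{Any symbol indexed by $I+i$ with $i\in I$ is zero}, and likewise
for columns.

\begin{lemma}[Laplace expansions] \label{lm:expan}
For a $q$-matrix $X$,
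\begin{align}
\sum_{j\in J}(-q)^{\nu(J,j)}x_{ij}\,[I|J-j]&=(-q)^{\nu(I,i)}[I+i|J]
 &&\text{if } |J|=|I|+1, \label{eq:row}\\
\sum_{i\in I}(-q)^{-\nu(I,i)}[I-i|J]\,x_{ij}&=(-q)^{-\nu(J,j)}[I|J+j]
 &&\text{if } |I|=|J|+1. \label{eq:col}
\end{align}
\end{lemma}

\begin{proof}
Adjoin variables $\xi_1,\ldots,\xi_n$ that commute with the entries of $X$ and
satisfy $\xi_j^2=0$ and $\xi_{j'}\xi_j=-q\xi_j\xi_{j'}$ for $j<j'$. Their
increasing products $\xi_J$ form a basis over the original algebra. The
elements $u_i:=\sum_jx_{ij}\xi_j$ satisfy the same relations as the $\xi_j$.
Indeed, for $i<i'$ and $j<j'$, the coefficients of $\xi_j\xi_{j'}$ in $u_i^2$
and in $u_{i'}u_i+qu_iu_{i'}$ are
$$
x_{ij}x_{ij'}-qx_{ij'}x_{ij}\quad\text{and}\quad
x_{i'j}x_{ij'}-q^2x_{ij'}x_{i'j}+q(x_{ij}x_{i'j'}-x_{i'j'}x_{ij}),
$$
and both vanish. Hence the increasing products $u_I=\sum_J[I|J]\,\xi_J$ satisfy
$$
u_iu_I=(-q)^{\nu(I,i)}u_{I+i}\quad\text{and}\quad
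u_Iu_i=(-q)^{|I|-\nu(I,i)}u_{I+i}.
$$
Comparing coefficients in the first equality gives~\eqref{eq:row}. The second
one, applied to $X^\top$, gives~\eqref{eq:col}. Here we use that the minor
$[J|I]$ of $X^\top$ equals the minor $[I|J]$ of $X$: sorting the factors of a
term by rows instead of columns swaps only commuting pairs $x_{i'j},x_{ij'}$.
\end{proof}

\subsection{SE-graphs.}
Following~\cite{DK}, an \emph{SE-graph} is a finite directed graph $G$ drawn in
the plane without crossings, each edge being a segment that points east or
south. It has \emph{sources} $r_1,\ldots,r_m$, placed upwards along a vertical
line and meeting only horizontal edges, and \emph{sinks} $c_1,\ldots,c_n$,
placed rightwards along a horizontal line and meeting only vertical edges.
Every vertex must lie on a directed path from a source to a sink. Thus $G$ lies
in the north-east quadrant bounded by the two lines. The other vertices are
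called \emph{inner}, and all paths below are directed.

Let $\Lscr_G$ be the $A$-algebra of Laurent polynomials in the inner vertices,
in which $uv=qvu$ for $u\ne v$ whenever $G$ has a horizontal path from $u$ to
$v$ or a vertical path from $v$ to $u$, and the remaining pairs commute. The
Laurent monomials, written in any fixed order, form a basis of $\Lscr_G$.

A vertical edge has weight $1$. A horizontal edge $(u,v)$ has weight $u^{-1}v$,
or $v$ if $u$ is a source. The weight $w(P)$ of a path $P$ is the product of
the weights of its edges, in their order. If $P$ goes from a source to a sink
and turns successively at $u_1,v_1,\ldots,v_{d-1},u_d$, then
\begin{equation} \label{eq:weight}
w(P)=u_1v_1^{-1}u_2\cdots v_{d-1}^{-1}u_d.
\end{equation}

\noindent\textbf{Definition.} The \emph{path matrix} $\Path_G$ has as its
$(i,j)$-th entry the sum of $w(P)$ over the paths $P$ from $r_i$ to $c_j$.
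\smallskip

The \emph{grid} $\Gamma_{m,n}$ is the SE-graph with $r_i=(0,i)$, $c_j=(j,0)$
and inner vertices $t_{ij}=(j,i)$, for $i\in[m]$ and $j\in[n]$. Its edges are
the unit segments that enter some $t_{ij}$ from the west or leave it to the
south.


\section{Path matrices} \label{sec:path}

The first proposition is due to Casteels~\cite{cast1} for Cauchon graphs.
In~\cite{DK} it is deduced for SE-graphs from the main theorem. We prove it
directly by cutting the graph into elementary pieces, a familiar device for
planar networks; cf.~\cite{AOS} and, for a similar quantum statement,
\cite{CS}.

\begin{prop} \label{pr:path}
The path matrix of any SE-graph $G$ is a $q$-matrix.
\end{prop}

\begin{proof}
We first make the weights local. Let $\Tscr$ be the algebra of Laurent
polynomials in variables $a_v,b_v,b'_v$, three for each inner vertex $v$, in
which $a_vb_v=qb_va_v$, \ $a_vb'_v=qb'_va_v$, and all other pairs commute. Put
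$d_v:=b'_va_v^{-1}b_v$ and
$$
B_v:=\bordermatrix{ & \text{to south} & \text{to east} \cr
\text{from west} & a_v & b_v \cr
\text{from north} & b'_v & d_v \cr}.
$$
This is a $q$-matrix, because (omitting $v$) $bd=qdb$, \ $b'd=qdb'$, \
$ad=qbb'$ and $da=q^{-1}bb'$.

Let $\lambda_v$ be the product of the $b_u$ over the inner vertices $u\ne v$
from which a horizontal path leads to $v$. Let $\mu_v$ be the product of the
$b'_u$ over the inner vertices $u\ne v$ to which a vertical path leads from
$v$. Put $\theta(v):=\lambda_va_v\mu_v$. For $u\ne v$, the variable $a_u$
commutes with $\theta(v)$ unless $b_u$ or $b'_u$ occurs in $\theta(v)$. This
happens exactly when $uv=qvu$ is a defining relation of $\Lscr_G$, and then
$\theta(u)\theta(v)=q\theta(v)\theta(u)$. So $\theta$ extends to a homomorphism
$\Lscr_G\to\Tscr$. It is injective, since a monomial is recovered from the
exponents of the $a_v$ in its image. By~\eqref{eq:weight},
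$$
\theta(w(P))=\lambda_{u_1}a_{u_1}(\mu_{u_1}\mu_{v_1}^{-1})\,a_{v_1}^{-1}
(\lambda_{v_1}^{-1}\lambda_{u_2})\,a_{u_2}\cdots a_{u_d}\mu_{u_d}.
$$
Here $\mu_{u_1}\mu_{v_1}^{-1}$ collects the $b'_u$ along $P$ after $u_1$, up to
and including $v_1$. Next, $\lambda_{v_1}^{-1}\lambda_{u_2}$ collects the $b_u$
from $v_1$ on, stopping before $u_2$, and so forth. Therefore $\theta(w(P))$ is
the product, over the inner vertices $v$ of $P$, of the entry of $B_v$ that
describes how $P$ passes $v$.

Now prolong the edges at the sources infinitely to the west, and those at the
sinks infinitely to the south. Sweep the plane from north-west to south-east by
a line of positive slope that meets one inner vertex at a time, and list the
edges crossing it from south-west to north-east. The list starts as the edges
at $r_1,\ldots,r_m$ and ends as the edges at $c_1,\ldots,c_n$. When the line
passes $v$, the edges entering $v$, which are consecutive (west before north),
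are replaced by those leaving $v$ (south before east). Hence $\theta(\Path_G)$
is the product, in the order of the sweep, of matrices $\diag(\Id,\bar
B_v,\Id)$, where $\bar B_v$ is the submatrix of $B_v$ given by the edges
present at $v$. By Lemma~\ref{lm:oper}, this product is a $q$-matrix. Since
$\theta$ is injective, so is $\Path_G$.
\end{proof}

Order the pairs $(i,j)$ lexicographically, and call a monomial in the $x_{ij}$
\emph{ordered} if its factors are nondecreasing. The next proposition combines
the usual basis of $\Rscr_A$ with the embedding of~\cite{cauch,cast2}.

\begin{prop} \label{pr:grid}
The ordered monomials form an $A$-basis of $\Rscr_A$. For $G=\Gamma_{m,n}$, the
homomorphism $\Rscr_A\to\Lscr_G$ that sends $(x_{ij})$ to $\Path_G$ is
injective.
\end{prop}

\begin{proof}
Relations~\eqref{eq:manin} rewrite a decreasing product of two generators
through products with a smaller first factor. So the ordered monomials span
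$\Rscr_A$, by lexicographic induction on words of a given length. It remains to
show that their images in $\Lscr_G$ are linearly independent.

Compare Laurent monomials in the $t_{ij}$ by their exponents at the largest
pair $(i,j)$ where these differ. This order is compatible with multiplication.
One path from $r_i$ to $c_j$ has weight $t_{ij}$, and all the others turn only
at vertices $t_{i'j'}$ with $(i',j')<(i,j)$. Thus the image of $x_{ij}$ has
leading term $t_{ij}$, and the image of an ordered monomial has as its leading
term the same monomial in the $t_{ij}$. These leading terms are distinct.
\end{proof}


\section{Corteges, matchings, and Laplace relations} \label{sec:laplace}

In this section $q$ is an indeterminate and $A=\Zset[q,q^{-1}]$. The
terminology for corteges and matchings is that of~\cite{DK}.

\subsection{Corteges as subsets.}
A \emph{cortege} is a quadruple $S=(I|J,I'|J')$ with $I,I'\subseteq[m]$, \
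$J,J'\subseteq[n]$, \ $|I|=|J|$ and $|I'|=|J'|$. We put $[S]:=[I|J][I'|J']$.
The \emph{type} of $S$ consists of the intersections and symmetric differences
$$
\Xr=I\cap I',\qquad \Yr=I\triangle I',\qquad \Xc=J\cap J',\qquad
\Yc=J\triangle J'.
$$
From now on we fix the type of some cortege. Then
$2|\Xr|+|\Yr|=2|\Xc|+|\Yc|=:N$, so the disjoint union $Y:=\Yr\sqcup\Yc$ has an
even size $2k$. Each subset $U\subseteq Y$ determines the sets
\begin{equation} \label{eq:code}
\begin{aligned}
I&=\Xr\cup(\Yr\cap U), &\qquad J&=\Xc\cup(\Yc-U),\\
I'&=\Xr\cup(\Yr-U), & J'&=\Xc\cup(\Yc\cap U),
\end{aligned}
\end{equation}
for which $|I|-|J|=|J'|-|I'|=|U|-k$. In this way \emph{we identify the corteges
of our type with the $k$-subsets of $Y$}. For any $U$, the elements of $I-I'$
and $J-J'$ are called \emph{white}, and those of $I'-I$ and $J'-J$
\emph{black}. So $U$ consists of the white rows and the black columns.

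\subsection{Matchings.}
Place $\Yr$ on the upper half of a circle and $\Yc$ on the lower half, each
increasing from left to right. A \emph{planar matching} is a partition of $Y$
into pairs, called \emph{couples}, whose chords do not cross. The number of
planar matchings is the Catalan number
\begin{equation} \label{eq:catalan}
\kappa=\binom{2k}{k}-\binom{2k}{k+1}.
\end{equation}
(For $k=0$ we count the empty matching.) We speak of an \emph{$R$-couple}, a
\emph{$C$-couple} or an \emph{$RC$-couple} according as it consists of two
rows, two columns, or one of each.
\smallskip

\noindent\textbf{Definition.} A planar matching $M$ is \emph{feasible} for a
cortege $S$, written $M\in\Mscr(S)$, if each $R$- or $C$-couple has two
different colors and each $RC$-couple has one color.
\smallskip

In terms of subsets, this says simply that \emph{each couple of $M$ has exactly
one element in $S$}. For $M\in\Mscr(S)$, let $e(S,M)$ be the number of $R$- and
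$C$-couples of $M$ whose smaller element is white.

\subsection{Three matrices.}
The matrices $D$ and $F$ have rows indexed by the corteges $S$. Row $S$ of $D$
lists the coefficients of $[S]\in\Rscr_A$ at the ordered monomials of degree
$N$. The columns of $F$ are indexed by the planar matchings, and
$$
F_{S,M}:=q^{e(S,M)}\ \text{ if } M\in\Mscr(S),\qquad
F_{S,M}:=0\ \text{ otherwise}.
$$

The matrix $L$ has rows indexed by the $(k+1)$-subsets $U$ of $Y$, and columns
by the corteges. Color $Y$ according to $U$. For $y\in Y$, let $h(y)=h_U(y)$ be
the number of black elements minus the number of white elements that precede
$y$ in its own half of the circle. For $y\in U$, put
$$
L_{U,\,U-y}:=(-q)^{h(y)}\ \text{ if } y\in\Yr,\qquad
L_{U,\,U-y}:=-(-q)^{h(y)}\ \text{ if } y\in\Yc.
$$
All other entries of $L$ are zero.

\begin{lemma} \label{lm:LD}
$LD=0$. That is, each $(k+1)$-subset $U$ gives the \emph{Laplace relation}
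\begin{equation} \label{eq:laplace}
\sum_{i\in U\cap\Yr}(-q)^{h(i)}\,[U-i]=\sum_{j\in U\cap\Yc}(-q)^{h(j)}\,[U-j].
\end{equation}
\end{lemma}

\begin{proof}
Take $I,J,I',J'$ from~\eqref{eq:code}. Then $|I|=|J|+1$ and $|J'|=|I'|+1$. Also
$h(i)=\nu(I',i)-\nu(I,i)$ for a row $i$, and $h(j)=\nu(J',j)-\nu(J,j)$ for a
column $j$. Consider
$$
\sum_{i\in I}\,\sum_{j\in J'}(-q)^{\nu(J',j)-\nu(I,i)}\,
[I-i|J]\;x_{ij}\;[I'|J'-j].
$$
Summing first over $j$ by~\eqref{eq:row}, or first over $i$ by~\eqref{eq:col},
we obtain, respectively,
$$
\sum_{i\in I-I'}(-q)^{h(i)}[I-i|J][I'+i|J']\quad\text{and}\quad
\sum_{j\in J'-J}(-q)^{h(j)}[I|J+j][I'|J'-j].
$$
These are the two sides of~\eqref{eq:laplace}.
\end{proof}

For example, let $\Xr=\{1,2\}$, \ $\Yr=\Xc=\emptyset$, \ $\Yc=\{1,2,3,4\}$ and
$U=\{2,3,4\}$. Then $h$ takes the values $-1,0,1$ on $U$. With the row sets
omitted, \eqref{eq:laplace} becomes the quantum Pl\"ucker relation
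$0=-q^{-1}[12][34]+[13][24]-q[14][23]$.

\begin{lemma} \label{lm:LF}
$LF=0$.
\end{lemma}

\begin{proof}
Fix $U$ and $M$, and suppose that the sum $\sum_{y\in U}L_{U,U-y}F_{U-y,M}$ has
a nonzero term. Then one couple $\pi=\{y,y'\}$ of $M$ lies in $U$, and every
other couple has exactly one element in $U$. So exactly two terms are nonzero,
those for $y$ and $y'$. In the coloring given by $U$, each couple other than
$\pi$ obeys the color rule of feasibility. These couples make the same
contribution to $e(U-y,M)$ and to $e(U-y',M)$, and we divide out the
corresponding power of $q$. Put $p:=h(y)$.
\smallskip

\noindent\underline{\emph{Case 1}}: $\pi$ is an $R$-couple, with $y<y'$. Both
$y,y'$ are white. By planarity, the rows between them are matched to each
other, so half of them are white. Hence $h(y')=p-1$. The couple $\pi$ is
counted in $e(U-y',M)$ but not in $e(U-y,M)$. The sum is
$(-q)^p+q(-q)^{p-1}=0$.
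\smallskip

\noindent\underline{\emph{Case 2}}: $\pi$ is a $C$-couple, with $y<y'$. Both
$y,y'$ are black, and the same argument gives $h(y')=p+1$. Now $\pi$ is counted
in $e(U-y,M)$ but not in $e(U-y',M)$. The sum is $-q(-q)^p-(-q)^{p+1}=0$.
\smallskip

\noindent\underline{\emph{Case 3}}: $\pi$ is an $RC$-couple. The elements to
the left of its chord are matched to each other. An $R$- or $C$-couple among
them contributes zero to both $h(y)$ and $h(y')$, and an $RC$-couple
contributes equally to both. Hence $h(y')=p$, and the sum is
$(-q)^p-(-q)^p=0$.
\end{proof}


\section{Quadratic relations} \label{sec:main}

Let $\Iscr,\Kscr$ be finite families of corteges, with repetitions allowed. We
assume that they are \emph{homogeneous}, i.e., that all their members have one
type. Given $\alpha:\Iscr\to\Zset$ and $\beta:\Kscr\to\Zset$, consider the
identity
\begin{equation} \label{eq:ident}
\sum\nolimits_{S\in\Iscr}q^{\alpha(S)}[S]
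=\sum\nolimits_{T\in\Kscr}q^{\beta(T)}[T].
\end{equation}

A \emph{configuration} for $\Iscr$ is a pair $(S;M)$ with $S\in\Iscr$ and
$M\in\Mscr(S)$, and similarly for $\Kscr$. Suppose that $M$ is feasible for
both $S$ and $T$. Among the $R$- and $C$-couples of $M$ that are colored
differently in $S$ and $T$, let $\zeta^\circ$ (resp. $\zeta^\bullet$) count
those whose smaller element is white (resp. black) in $S$.
\smallskip

\noindent\textbf{Definition}~\cite{DK}. The data $\Iscr,\Kscr,\alpha,\beta$ are
\emph{$q$-balanced} if there is a bijection $(S;M)\mapsto(T;M)$ from the
configurations for $\Iscr$ to those for $\Kscr$ that keeps the matching and
satisfies $\beta(T)-\alpha(S)=\zeta^\circ-\zeta^\bullet$.
\smallskip

The following statement comprises Theorem~5.1, Corollary~5.2 and Theorem~7.1
of~\cite{DK}.

\begin{theorem} \label{tm:main}
Let $\Iscr,\Kscr$ be homogeneous, let $\Kset$ be a field, and let
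$q\in\Kset^\ast$.

{\rm(i)} If $\Iscr,\Kscr,\alpha,\beta$ are $q$-balanced, then~\eqref{eq:ident}
holds for every $q$-matrix. In particular, it holds in $\Rscr_\Kset$ and for
the path matrix of every SE-graph.

{\rm(ii)} If they are not $q$-balanced, $\Kset$ has characteristic zero, and
$q$ is transcendental over $\Qset$, then~\eqref{eq:ident} fails in
$\Rscr_\Kset$ and for the path matrix of the SE-graph $\Gamma_{m,n}$.
\end{theorem}

The last ingredient is a bound on the ranks of our matrices over the field
$\Qset(q)$ of rational functions. We state it now and prove it after the
theorem.

\begin{prop} \label{pr:rank}
Each of $F$ and $D$ has rank at least $\kappa$, and the rows of $L$ are
linearly independent.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
First let $q$ be an indeterminate and $A=\Zset[q,q^{-1}]$. By
Proposition~\ref{pr:rank} and~\eqref{eq:catalan}, the left kernels of $D$ and
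$F$ have dimension at most $\binom{2k}{k}-\kappa=\binom{2k}{k+1}$. By
Lemmas~\ref{lm:LD} and~\ref{lm:LF}, both contain the $\binom{2k}{k+1}$
independent rows of $L$. So both are equal to the row space of $L$, and for
every row vector $z$,
\begin{equation} \label{eq:kernels}
zD=0\quad\Longleftrightarrow\quad zF=0.
\end{equation}

Collect the terms of~\eqref{eq:ident} with equal corteges, writing the
left-hand side minus the right-hand side as $\sum_Sz_S[S]$ with $z_S\in A$. For
this $z$,
$$
(zF)_M=\sum_{S\in\Iscr:\,M\in\Mscr(S)}q^{\alpha(S)+e(S,M)}
\;-\sum_{T\in\Kscr:\,M\in\Mscr(T)}q^{\beta(T)+e(T,M)}.
$$
This Laurent polynomial vanishes exactly when the terms of the two sums can be
paired off with $\beta(T)-\alpha(S)=e(S,M)-e(T,M)$. The latter difference is
$\zeta^\circ-\zeta^\bullet$. Thus the data are $q$-balanced if and only if
$zF=0$, and so, by~\eqref{eq:kernels}, if and only if $zD=0$.

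Now apply the homomorphism $A\to\Kset$ that sends the indeterminate to the
given $q$. It turns $zD$ into the coefficient vector of
$\sum_Sz_S[S]\in\Rscr_\Kset$. If $zD=0$, then~\eqref{eq:ident} holds in
$\Rscr_\Kset$, hence for all $q$-matrices, and these include the path matrices
by Proposition~\ref{pr:path}. Under the hypotheses of~(ii), we have $zD\ne0$
and the map $A\to\Kset$ is injective. By Proposition~\ref{pr:grid}, the element
$\sum_Sz_S[S]$ is then nonzero in $\Rscr_\Kset$, and so is its image in
$\Lscr_{\Gamma_{m,n}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:rank}]
Setting $q=1$ cannot increase the rank of a matrix over $\Zset[q,q^{-1}]$. So
we put $q=1$ and work with real matrices.
\smallskip

\noindent\underline{\emph{The matrix $F$.}} Number the points of $Y$ by
$1,\ldots,2k$ around the circle, and let $\|S\|$ be the sum of the numbers in
$S$. For a planar matching $M$, form $S_M$ by taking the point with the smaller
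number from each couple. Then $M\in\Mscr(S_M)$. Also $S_M$ determines $M$, as
the opening brackets determine a bracketing. If $M\in\Mscr(S)$ and $S\ne S_M$,
then $\|S\|>\|S_M\|$. Ordering the matchings by nondecreasing $\|S_M\|$, we see
that the rows $S_M$ form a triangular $\kappa\times\kappa$ submatrix of $F$
with nonzero diagonal. Hence $F$, \emph{and any matrix with the same nonzero
positions as $F$}, has rank $\kappa$.
\smallskip

\noindent\underline{\emph{The matrix $D$.}} Its rank is the dimension of the
span of the products $[S]$ of ordinary minors, regarded as functions of a real
$m\times n$ matrix $X$. We pass to Pl\"ucker coordinates. Let $Z$ be a real
matrix with $m$ rows and with columns indexed by $[m]\sqcup[n]$. Put
$H:=([m]-(\Xr\cup\Yr))\sqcup\Xc$. For $S=(I|J,I'|J')$, let $g_S(Z)$ be the
product of the two $m\times m$ minors of $Z$ on the column sets
$$
([m]-I)\sqcup J=H\cup(Y-S)\quad\text{and}\quad([m]-I')\sqcup J'=H\cup S.
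$$
In particular, $|H|=m-k$. If $Z=(B\,|\,BX)$ with $B$ square, then
$g_S(Z)=\eps_S(\det B)^2[S]$, where the sign $\eps_S$ depends only on $S$. Such
matrices $Z$ are dense, so each linear relation among the $[S]$ holds among the
$\eps_Sg_S$ as well. It therefore suffices to show that the $g_S$ span a space
of dimension at least $\kappa$.

Given a planar matching $M$, assign the $m$ unit vectors of $\Rset^m$
bijectively to the $m-k$ elements of $H$ and the $k$ couples of $M$. Let $Z_M$
have the assigned vector in each column from $H$ and in both columns of each
couple, and zeros elsewhere. Then $g_S(Z_M)\ne0$ exactly when neither $S$ nor
$Y-S$ contains a couple, that is, when $M\in\Mscr(S)$. So the matrix
$(g_S(Z_M))$ has the same nonzero positions as $F$, and its rank is $\kappa$.
\smallskip

\noindent\underline{\emph{The matrix $L$.}} The parity of $h_U(y)$ does not
depend on $U$, so $L_{U,U-y}$ is a sign $\eps(y)$ depending only on $y$.
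Multiply each row and each column by the product of the $\eps(y)$ over the
subset that indexes it. This turns $L$ into the inclusion matrix $W_k$, where
$W_p$ has rows indexed by the $(p+1)$-subsets of $Y$, columns indexed by the
$p$-subsets, and entry $1$ or $0$ according as the former contains the latter
or not.

It is well known that the rows of $W_k$ are independent~\cite{gott}; the usual
argument is as follows. A $(k+1)$-subset has $k+1$ subsets of size $k$ and
$k-1$ supersets of size $k+2$. Two distinct $(k+1)$-subsets share either one
such subset and one such superset, or none of either. Hence
$W_kW_k^\top=2\,\Id+W_{k+1}^\top W_{k+1}$, which is positive definite.
\end{proof}


\section{Concluding remarks and additional results} \label{sec:concl}

\subsection{A basis of identities.}
The proof of Theorem~\ref{tm:main} identifies the left kernel of $D$ with the
row space of $L$. So, over $\Qset(q)$, the Laplace relations~\eqref{eq:laplace}
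form a basis of the space of linear relations among the products $[S]$ of a
given type.

\subsection{Expansion over matchings.}
We also obtain a $q$-analog of the expansion of a product of two minors in
Temperley--Lieb immanants, due to Rhoades and Skandera~\cite{RS}.

\begin{corollary}
Let $A=\Zset[q,q^{-1}]$. For each type there are unique elements
$\tau_M\in\Rscr_A$, indexed by the planar matchings, such that
$[S]=\sum_{M\in\Mscr(S)}q^{e(S,M)}\tau_M$ for all corteges $S$ of this type.
They are linearly independent over $A$.
\end{corollary}

\begin{proof}
The rows $S_M$ of $F$ form a triangular matrix with powers of $q$ on the
diagonal, which is invertible over $A$. So the equations for the corteges $S_M$
have a unique solution $(\tau_M)$. Any row $S$ of $F$ is an $A$-linear
combination of the rows $S_M$. By~\eqref{eq:kernels}, $[S]$ is the same
combination of the $[S_M]$, which gives the equation for $S$. The $\kappa$
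elements $\tau_M$ are independent because $D$ has rank at least $\kappa$.
\end{proof}

\subsection{Comparison with the flow method.}
The Lindstr\"om type theorem and the exchange theorem of~\cite{DK}
(Theorems~3.1 and~4.4 there) describe individual systems of paths, and so
explain a $q$-balanced identity by a term-by-term bijection. We neither use nor
reprove these finer statements. The recognition algorithm of~\cite{DK} and its
applications to particular identities rest only on Theorem~\ref{tm:main}.


\end{document}
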